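\documentclass[12pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\MM}{\ensuremath{\mathsf{MM}}}
\newcommand{\PFA}{\ensuremath{\mathsf{PFA}}}
\newcommand{\MA}{\ensuremath{\mathsf{MA}}}
\newcommand{\CH}{\ensuremath{\mathsf{CH}}}
\newcommand{\HOD}{\ensuremath{\mathrm{HOD}}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\pow}[1]{\mathcal{P}(#1)}
\newcommand{\restr}{\mathord{\upharpoonright}}
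\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Coll}{Coll}

\title{Martin's Maximum and well-orders without parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The well-orders of the reals derived from forcing axioms are defined from a parameter supplied by the Axiom of Choice. We show that in the models of Martin's Maximum obtained by the usual methods no parameter is needed, whatever the ground model. Suppose that $\delta$ is inaccessible and that a $\delta^+$-c.c.\ partial order forces $\MM$ and $\delta=\omega_2$. Then every subset of $\omega_1$ is ordinal definable in the extension. If the partial order is $\delta$-Knaster, then one fixed formula without parameters well-orders $\pow{\omega_1}$ over $H_{\beth_3^+}$. We also show that in any set-generic extension satisfying $\PFA^{++}$ a parameter from the ground model suffices, even if $\omega_1$ is collapsed. We do not decide whether $\MM$ alone implies that every real is ordinal definable.
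\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Strong forcing axioms produce well-orders of the reals. Foreman, Magidor and Shelah \cite{FMS} derived $2^{\aleph_1}=\aleph_2$ from Martin's Maximum ($\MM$) by attaching to each subset of $\omega_1$ an ordinal from which that subset can be recovered. Woodin \cite{WoodinBook}, Todor\v{c}evi\'c \cite{Todorcevic}, Moore \cite{Moore}, and Caicedo and Veli\v{c}kovi\'c \cite{CV} later found codings which need weaker axioms and have simpler definitions. In each case the decoding consults an auxiliary object, such as a partition into stationary sets, an $\omega_1$-sequence of reals, or a ladder system. This object is chosen arbitrarily, and the well-order depends on the choice. The problem we address is whether it can be dispensed with:
\begin{quote}
\emph{Does a model of $\MM$ have a well-order of the reals which is definable without parameters?}\footnote{Since $\HOD$ has a canonical well-order, this amounts to asking whether every real is ordinal definable.}
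\end{quote}

For definitions over $H_{\omega_2}$ the situation is understood. Asper\'o \cite{Aspero} and Larson \cite{Larson} designed iterations which produce a parameter-free well-order over $H_{\omega_2}$ together with $\PFA^{++}$ and $\MM^{+\omega}$, respectively. In the other direction, Asper\'o and Schindler \cite{AS} proved that $\MM^{++}$ implies Woodin's axiom $(\ast)$. Under $(\ast)$, the structure $H_{\omega_2}$ lies in a homogeneous extension of a model of determinacy, and so no such well-order is definable over it.

These results do not say what can be defined higher up in a model where no coding was done on purpose, for instance in the model of \cite{FMS} built over an arbitrary ground. They also leave room for an obvious plan to refute definability. One starts from a ground model with very few definable sets, perhaps collapses some cardinals homogeneously, and only then forces $\MM$. Our main result is that this plan cannot succeed. Suppose $\delta$ is inaccessible and $\mathbb P$ forces $\MM$ together with $\delta=\omega_2$. We prove the following (Theorem \ref{thm:main} and Corollary \ref{cor:main}).
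\begin{enumerate}
\item If $\mathbb P$ is $\delta^+$-c.c., then $\pow{\omega_1}\subseteq\HOD$ holds in the extension.
\item If $\mathbb P$ is $\delta$-Knaster, then in the extension $\pow{\omega_1}$ has a well-order definable over $(H_{\beth_3^+},\in)$ without parameters. The defining formula depends neither on $\mathbb P$ nor on the ground model.
\end{enumerate}
Item (1) applies to every such partial order of size $\delta$. Item (2) applies to the iteration of \cite{FMS}, and more generally to all standard iterations in the sense of Viale and Wei\ss\ \cite{VW}.

The proof has three steps. The first, a small refinement of the coding in \cite{FMS}, shows that it is enough to define a single set which splits the ordinals of countable cofinality below some regular $\lambda\geq\omega_2$ into two stationary parts.

The second step finds such a set, provided that some uncountable regular cardinal of the ground model $W$ has acquired countable cofinality. The ordinals of countable cofinality are then split according to their cofinality in $W$. This partition need not be ordinal definable, because $W$ need not be. However, it is definable from a subset of a fixed cardinal $\kappa$, however large $\lambda$ is. We may therefore use all subsets of $\kappa$ at once. For $\lambda>2^{2^\kappa}$ the common refinement of the resulting partitions has fewer than $\lambda$ pieces, and each piece is definable from its least element.

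The third step shows that the required change of cofinality always occurs (Theorem \ref{thm:change}). If $\MM$ holds and $W$ is an inner model in which $\omega_2$ is a strong limit with successor $\omega_3$, then some successor cardinal of $W$ has countable cofinality.

In the last part of the paper we consider $\PFA^{++}$. We prove that if this axiom holds in a set-generic extension of $W$, then $\pow{\omega_1}$ has a well-order definable from a parameter in $W$ (Theorem \ref{thm:pfa}). When $\omega_1$ is preserved this follows from \cite{Moore}, using a ladder system from $W$. The new case is the one in which $W$ has no ladder system on $\omega_1$, as happens when $\omega_1$ is inaccessible in $W$. It follows that a weakly homogeneous partial order which forces $\PFA^{++}$ adds no subsets of $\omega_1$.

\subsection{Definable well-orders versus the HOD Hypothesis}
It is immediate from \cite{FMS}, and presumably folklore, that $\MM$ makes every real ordinal definable as soon as the ordinals of countable cofinality below some regular $\lambda\geq\omega_2$ have an ordinal definable partition into infinitely many stationary sets. Woodin's $\HOD$ Hypothesis \cite{WDR} provides such partitions. It provides no bound on the level of the universe at which the well-order becomes definable.

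Our results make no assumption about $\HOD$, and they do give a bound. The assumption we make in its place concerns only the way in which $\MM$ was obtained.

\subsection{Arbitrary models of Martin's Maximum}
We do not settle the problem above for all models of $\MM$, since our argument needs a ground model to compare the universe with. The results do restrict a counterexample in two ways. By Theorem \ref{thm:criterion}, at every regular $\lambda\geq\omega_2$ its $\omega$-club filter would have to measure all ordinal definable sets. By Theorem \ref{thm:main}, each of its grounds would have to agree with it on which ordinals have countable cofinality.

The published results that we use are stated in Section \ref{appendix}.

\section{Well-orders from traces}\label{sec:traces}

In this section we reduce the problem to that of defining one stationary set.

\begin{notation}
For regular cardinals $\mu<\lambda$, let $S^\lambda_\mu=\{\beta<\lambda:\cf(\beta)=\mu\}$. A set $A$ \emph{splits} $S^\lambda_\omega$ if $A\subseteq S^\lambda_\omega$ and both $A$ and $S^\lambda_\omega\setminus A$ are stationary in $\lambda$. For $T,T'\subseteq\omega_1$, we write $T=_{\NS}T'$ if their symmetric difference is nonstationary. A function on $\omega_1$ is \emph{normal} if it is strictly increasing and continuous.
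\end{notation}

Any two normal functions on $\omega_1$ with the same supremum agree on a club.

\begin{definition}
Let $\lambda\geq\omega_2$ be regular, let $A\subseteq\lambda$, and let $\alpha\in S^\lambda_{\omega_1}$.
\begin{itemize}
\item A set $T\subseteq\omega_1$ is a \emph{trace of $A$ at $\alpha$} if $T=_{\NS}f^{-1}[A]$ for some normal cofinal $f:\omega_1\to\alpha$.
\item $A$ is \emph{full} if every subset of $\omega_1$ is a trace of $A$ at some $\alpha\in S^\lambda_{\omega_1}$.
\end{itemize}
\end{definition}

\begin{remark}\label{rmk:full}
The traces of $A$ at a given $\alpha$ form exactly one class of $=_{\NS}$. Under $\MM$, every set $A$ which splits $S^\lambda_\omega$ is full. To see this, apply Fact \ref{fact:fms} with $A_1=A$ and $A_0=S^\lambda_\omega\setminus A$.
\end{remark}

\begin{lemma}\label{lem:full}
Assume $\MA_{\omega_1}$. Let $\lambda\geq\omega_2$ be regular and let $A\subseteq\lambda$ be full. Then $\pow{\omega_1}$ has a well-order definable without parameters over $(H_\lambda,\in,A)$, by a formula which does not depend on $\lambda$ or $A$.
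\end{lemma}

\begin{proof}
For $T\subseteq\omega_1$, let $o(T)$ be the least $\alpha$ such that $T$ is a trace of $A$ at $\alpha$. Then $o(T)=o(T')$ if and only if $T=_{\NS}T'$.

Given a sequence $(T_n)_{n<\omega}$ of subsets of $\omega_1$, put $R_n=\omega_1\setminus\bigcup_{m<n}T_m$. Call the sequence \emph{minimal} if, for every $n$,
\begin{itemize}
\item $T_n\subseteq R_n$, and both $T_n$ and $R_n\setminus T_n$ are stationary;
\item $o(T_n)$ is as small as possible subject to the previous clause.
\end{itemize}
Minimal sequences exist, since every stationary set is the union of two disjoint stationary sets.

Suppose $(T_n)_{n<\omega}$ and $(T'_n)_{n<\omega}$ are both minimal. We check by induction that $T_n=_{\NS}T'_n$. If this holds below $n$, then $R_n=_{\NS}R'_n$. Hence the sets allowed by the first clause represent the same classes on both sides, and so $o(T_n)=o(T'_n)$.

The nonstationary ideal is countably complete. Therefore, for $r\subseteq\omega$, the ordinal
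\[
\iota(r)=o\Bigl(\bigcup_{n\in r}T_n\Bigr)
\]
does not depend on the minimal sequence used. The sets $T_n$ are stationary and pairwise disjoint, so $\iota$ is injective. This defines a well-order of $\pow{\omega}$.

Let $(r_\xi)_{\xi<\omega_1}$ list the first $\omega_1$ reals in this well-order. Let $a_\xi\subseteq\omega$ be the set of codes of finite initial segments of the characteristic function of $r_\xi$. The sets $a_\xi$ are infinite and pairwise almost disjoint. By Fact \ref{fact:ad}, each $B\subseteq\omega_1$ has the form $\{\xi: r\cap a_\xi\text{ is finite}\}$ for some $r\subseteq\omega$. Order the sets $B$ according to the least such $r$.

All quantifiers in these definitions can be restricted to $H_\lambda$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Assume $\MM$. The following are equivalent.
\begin{enumerate}
\item Every real is ordinal definable.
\item $\pow{\omega_1}\subseteq\HOD$.
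\item For some regular $\lambda\geq\omega_2$, an ordinal definable set splits $S^\lambda_\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication from (3) to (2) follows from Remark \ref{rmk:full} and Lemma \ref{lem:full}. Clearly (2) implies (1). The almost disjoint coding in the proof of Lemma \ref{lem:full}, applied to the canonical well-order of $\HOD$, shows that (1) implies (2).

Assume (2). Then $\HOD$ computes $\omega_1$ and $\omega_2$ correctly, so it contains an Ulam matrix $(U_{\xi,\eta}:\xi<\omega_1,\ \eta<\omega_2)$. Thus $\bigcup_{\xi}U_{\xi,\eta}$ is co-bounded in $\omega_2$ for each $\eta$, and $U_{\xi,\eta}\cap U_{\xi,\eta'}=\emptyset$ for $\eta\neq\eta'$. For each $\eta$ there is $\xi$ such that $U_{\xi,\eta}\cap S^{\omega_2}_\omega$ is stationary. Some $\xi$ works for two distinct ordinals $\eta$ and $\eta'$. Then $U_{\xi,\eta}\cap S^{\omega_2}_\omega$ witnesses (3).
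\end{proof}

\section{Ground model cofinalities: definitions}\label{sec:definitions}

\subsection{Extending subsets of $\kappa$}
Fix an uncountable regular cardinal $\kappa$. We describe a canonical way of extending a set $E\subseteq\kappa$ to a class $E^*$ of ordinals. The definition mentions no inner model. The case to keep in mind is that in which $E$ is the set of ordinals below $\kappa$ which had countable cofinality in a ground model.

\begin{definition}
Let $E\subseteq\kappa$.
\begin{itemize}
\item A set $Z$ of ordinals with $|Z|=\kappa$ is \emph{$E$-typical} if, for some bijection $e:\kappa\to Z$, the set $\{i<\kappa:\ot(e[i])\in E\}$ contains a club.
\item $E^*$ is the class of those $\beta\geq\kappa$ for which there is a $\subseteq$-cofinal family $\mathcal F\subseteq[\beta]^{<\kappa}$ such that the union of every strictly increasing $\kappa$-sequence from $\mathcal F$ is $E$-typical.
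\end{itemize}
\end{definition}

If $e,e':\kappa\to Z$ are bijections, then $e[i]=e'[i]$ for club many $i$. So ``some bijection'' may be replaced by ``every bijection'' in the first clause.

\begin{definition}
Let $\lambda(\kappa)=(2^{2^\kappa})^+$. For $\beta,\beta'\in S^{\lambda(\kappa)}_\omega\setminus\kappa$, put
\[
\beta\equiv_\kappa\beta'\quad\text{if and only if}\quad\{E\subseteq\kappa:\beta\in E^*\}=\{E\subseteq\kappa:\beta'\in E^*\}.
\]
\end{definition}

\begin{remark}\label{rmk:equiv}
The relation $\equiv_\kappa$ has two features that we will need.
\begin{enumerate}
\item It has at most $2^{2^\kappa}$ classes. Hence every stationary subset of $S^{\lambda(\kappa)}_\omega$ has stationary intersection with one of them.
\item It is definable over $(H_{\lambda(\kappa)},\in)$ from $\kappa$. Indeed, $|[\beta]^{<\kappa}|\leq 2^{2^\kappa}$ for $\beta<\lambda(\kappa)$. So all the families, sequences, bijections and clubs relevant to the statement $\beta\in E^*$ belong to $H_{\lambda(\kappa)}$.
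\end{enumerate}
\end{remark}

\subsection{The main theorem}
A partial order is \emph{$\kappa$-Knaster} if every $\kappa$-sequence of conditions has a subsequence of length $\kappa$ whose terms are pairwise compatible. Every $\mathbb P$ is $\kappa$-Knaster for all regular $\kappa>|\mathbb P|$. When $W$ is an inner model of $V$, notation without a superscript refers to $V$.

\begin{theorem}\label{thm:main}
Suppose $V=W[G]$ satisfies $\MM$, where $W$ is an inner model of $\ZFC$ and $G$ is generic over $W$ for some $\mathbb P\in W$. Suppose that, in $W$, $\kappa$ is an uncountable regular cardinal and $\mathbb P$ is $\kappa$-Knaster. Assume one of the following.
\begin{enumerate}[(a)]
\item Some uncountable regular cardinal of $W$ has cofinality $\omega$ in $V$.
\item $\delta=\omega_2^V$ is a strong limit cardinal in $W$, and $(\delta^+)^W$ is a cardinal in $V$.
\end{enumerate}
Then $\pow{\omega_1}$ has a well-order which is definable over $(H_{\lambda(\kappa)},\in)$ from $\kappa$, by a fixed formula. In particular, $\pow{\omega_1}\subseteq\HOD$.
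\end{theorem}

\begin{corollary}\label{cor:main}
Suppose $\delta$ is inaccessible and $\mathbb P$ forces $\MM$ and $\delta=\omega_2$.
\begin{enumerate}
\item If $\mathbb P$ is $\delta^+$-c.c., then $\mathbb P$ forces $\pow{\omega_1}\subseteq\HOD$.
\item If $\mathbb P$ is $\delta$-Knaster, then $\mathbb P$ forces that $\pow{\omega_1}$ has a well-order definable without parameters over $(H_{\beth_3^+},\in)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases hypothesis (b) holds in the extension. For (2), take $\kappa=\delta$. In the extension $\kappa=\omega_2=\beth_1$ by Fact \ref{fact:fms}. Hence $\lambda(\kappa)=\beth_3^+$, and $\kappa$ is definable in $H_{\beth_3^+}$.
\end{proof}

\begin{remark}
By Fact \ref{fact:knaster}, part (2) covers the usual iterations of length $\delta$. Since $H_{\beth_3^+}$ is interpretable in $V_{\omega+4}$, the well-order is then definable over $V_{\omega+4}$. By \cite{AS}, one cannot replace $H_{\beth_3^+}$ with $H_{\omega_2}$.
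\end{remark}

\section{Ground model cofinalities: proofs}\label{sec:proofs}

This section is organized as follows.
\begin{itemize}
\item In \ref{subsec:recover} we show that the operation $E\mapsto E^*$ recovers which ordinals had countable cofinality in the ground model. No forcing axiom is used.
\item In \ref{subsec:change} we show that hypothesis (b) of Theorem \ref{thm:main} implies hypothesis (a).
\item In \ref{subsec:conclusion} we complete the proof.
\end{itemize}

\subsection{Recovering cofinalities from a subset of $\kappa$}\label{subsec:recover}
Throughout this subsection $V=W[G]$, where $G$ is generic for a partial order $\mathbb P$ which is $\kappa$-Knaster in $W$, and $\kappa$ is regular and uncountable in $W$. We use the standard consequences of the $\kappa$-chain condition. Cardinals and cofinalities $\geq\kappa$ are preserved, and so are stationary subsets of regular cardinals $\geq\kappa$. Every set of ordinals of size less than $\kappa$ in $V$ is contained in one of size less than $\kappa$ in $W$.

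The first lemma is a known form of the approximation property of \cite{Hamkins}. We include the short proof.

\begin{lemma}\label{lem:chains}
Let $(x_i)_{i<\kappa}\in V$ be a $\subseteq$-increasing sequence of sets of ordinals, each of which belongs to $W$. Then $\bigcup_{i<\kappa}x_i\in W$.
\end{lemma}

\begin{proof}
Work in $W$, and let $p$ force that $(\dot x_i)_{i<\kappa}$ is such a sequence. For each $i$ choose $p_i\leq p$ and $y_i$ such that $p_i\Vdash\dot x_i=\check y_i$. Let $I\subseteq\kappa$ be unbounded and such that the $p_i$ for $i\in I$ are pairwise compatible. Then $(y_i)_{i\in I}$ is $\subseteq$-increasing.

Some $q\leq p$ forces that $\{i\in I:p_i\in\dot G\}$ is unbounded. Otherwise, by the chain condition, $p$ would force a fixed $i_0<\kappa$ to bound this set, and any $p_i$ with $i\in I$ above $i_0$ would give a contradiction. Now $q$ forces that $(\dot x_i)_{i<\kappa}$ and $(y_i)_{i\in I}$ have a common cofinal subsequence. Hence it forces $\bigcup_{i<\kappa}\dot x_i=\bigcup_{i\in I}y_i$.
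\end{proof}

The next proof interleaves two cofinal families. This device comes from Hamkins's argument for the definability of ground models, presented in \cite{Laver}.

\begin{lemma}\label{lem:recover}
Let $E=\{\gamma<\kappa:\cf^W(\gamma)=\omega\}$, and compute $E^*$ in $V$. If $\beta\geq\kappa$ and $\cf(\beta)=\omega$, then
\[
\beta\in E^*\quad\text{if and only if}\quad\cf^W(\beta)=\omega.
\]
\end{lemma}

\begin{proof}
We have $\cf^W(\beta)<\kappa$, so there is a cofinal $c\subseteq\beta$ in $W$ of size less than $\kappa$. The family
\[
\mathcal K=\{x\in W: c\subseteq x\subseteq\beta,\ |x|<\kappa\}
\]
is cofinal in $[\beta]^{<\kappa}$.

\begin{claim}\label{claim:typical}
Let $Z$ be the union of a strictly increasing $\kappa$-sequence from $\mathcal K$. Then $Z$ is $E$-typical if and only if $\cf^W(\beta)=\omega$.
\end{claim}

\begin{proof}
By Lemma \ref{lem:chains}, $Z\in W$. Since $|Z|=\kappa$ and cardinals $\geq\kappa$ are preserved, there is a bijection $e:\kappa\to Z$ in $W$. For all sufficiently large $i<\kappa$ we have $c\subseteq e[i]$. For these $i$, the set $e[i]$ is a cofinal subset of $\beta$ lying in $W$, and therefore $\cf^W(\ot(e[i]))=\cf^W(\beta)$. So $\{i<\kappa:\ot(e[i])\in E\}$ is co-bounded if $\cf^W(\beta)=\omega$, and is bounded otherwise.
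\end{proof}

If $\cf^W(\beta)=\omega$, then $\mathcal K$ witnesses $\beta\in E^*$ by Claim \ref{claim:typical}.

Conversely, let $\mathcal F$ witness $\beta\in E^*$. Both $\mathcal F$ and $\mathcal K$ are cofinal, $\kappa$ is regular, and $\beta\geq\kappa$. So there is a strictly increasing $\kappa$-sequence whose even terms are in $\mathcal F$ and whose odd terms are in $\mathcal K$. Let $Z$ be its union. The even terms show that $Z$ is $E$-typical. By Claim \ref{claim:typical} applied to the odd terms, $\cf^W(\beta)=\omega$.
\end{proof}

\subsection{Martin's Maximum changes cofinalities}\label{subsec:change}
The idea of the next proof is to seal the tree of bounded subsets of $\omega_2$ from $W$, while making $\omega_3$ countably cofinal. Sealing trees in order to compare a model of a forcing axiom with an inner model is the method of \cite{VW}. Cox and Krueger \cite{CK} combined sealing with Namba forcing. Claim \ref{claim:branches} is Silver's branch argument, in the form used for subcomplete forcing by Jensen and by Fuchs and Minden \cite{FuchsMinden}.

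\begin{theorem}\label{thm:change}
Assume $\MM$ and let $\delta=\omega_2$. Let $W$ be an inner model of $\ZFC$ in which $\delta$ is a strong limit cardinal, and suppose $(\delta^+)^W=\delta^+$. Then there is an uncountable ordinal $\nu<\delta$ such that $(\nu^+)^W$, the least cardinal of $W$ above $\nu$, has cofinality $\omega$.
\end{theorem}

\begin{proof}
For $\alpha<\delta$ let $T_\alpha=({}^\alpha 2)^W$, and let $T=\bigcup_{\alpha<\delta}T_\alpha$, ordered by inclusion. Since $\delta$ is a strong limit in $W$, every level $T_\alpha$ has size at most $\aleph_1$. Also $|T|=\delta=2^{\aleph_0}$. We identify the cofinal branches of $T$ with the functions $b:\delta\to2$ all of whose proper initial segments are in $T$. Let $B$ be the set of these branches.

Let $\mathbb Q$ be the iteration of the following four partial orders, each computed in the extension by the previous ones.
\begin{enumerate}[(i)]
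\item $\Coll(\omega_1,\delta)$. This has size $\delta$ and adds no reals. So it forces $\CH$ and turns $(\delta^+)^V$ into $\omega_2$.
\item $\Coll(\omega_2,2^{\aleph_1})$. This preserves $\CH$ and $\omega_2$, and forces $2^{\aleph_1}=\aleph_2$.
\item Namba forcing. This gives $(\delta^+)^V$ cofinality $\omega$.
\item $\Coll(\omega_1,(2^\delta)^V)$.
\end{enumerate}
By Fact \ref{fact:jensen}, $\mathbb Q$ is subcomplete and preserves stationary subsets of $\omega_1$. In $V^{\mathbb Q}$ the ordinal $\delta$ has cofinality $\omega_1$, and $T$ and $B$ have size $\aleph_1$.

\begin{claim}\label{claim:branches}
$\mathbb Q$ adds no cofinal branch to $T$.
\end{claim}

\begin{proof}
Suppose that $q$ forces $\dot b$ to be a cofinal branch outside $B$. Fix a bijection $h:\pow{\omega}\to T$. Apply Fact \ref{fact:jensen}(3) with $s=(q,\dot b,\delta,T,B,h)$ to obtain $\sigma:\bar N\to N$. Bars denote preimages under $\sigma$. Let $\alpha=\sup\sigma[\bar\delta]$. Since $\bar N$ is countable, $\alpha<\delta$.

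Every condition below $q$ has two extensions which force incomparable nodes to be initial segments of $\dot b$. By elementarity, the corresponding statement holds in $\bar N$. Let $(D_n)_{n<\omega}$ list the dense open subsets of $\bar{\mathbb Q}$ in $\bar N$. We can then choose conditions $q_t\in\bar{\mathbb Q}$ and nodes $u_t\in\bar T$, for $t\in{}^{<\omega}2$, such that:
\begin{itemize}
\item $q_t\leq\bar q$, $q_t\in D_{|t|}$, and $q_{t'}\leq q_t$ whenever $t\subseteq t'$;
\item in $\bar N$, $q_t$ forces that $u_t$ is an initial segment of $\sigma^{-1}(\dot b)$;
\item $u_{t^\frown0}$ and $u_{t^\frown1}$ are incomparable.
\end{itemize}

Fix $x\in{}^\omega2$. The conditions $q_{x\restr n}$ generate a filter $\bar G$ which is generic over $\bar N$. Hence in some extension $V[H]$ by $\mathbb Q$ there is an elementary $\sigma':\bar N\to N$ with $\sigma'(\bar{\mathbb Q},\bar s)=(\mathbb Q,s)$ and $\sigma'[\bar G]\subseteq H$.

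Both $\sigma$ and $\sigma'$ fix every real of $\bar N$, and both send $\bar h$ to $h$. So they agree on $\bar T$. Since $q=\sigma'(\bar q)\in H$, the function $\dot b^H$ is a cofinal branch. It extends $\sigma'(u_{x\restr n})=\sigma(u_{x\restr n})$ for every $n$. These nodes have length less than $\alpha$, so $\dot b^H\restr\alpha$ is a member of $T_\alpha$ extending all of them.

Thus, in $V$, for each $x\in{}^\omega2$ there is $t_x\in T_\alpha$ extending every $\sigma(u_{x\restr n})$. The map $x\mapsto t_x$ is injective. So $|T_\alpha|\geq2^{\aleph_0}=\aleph_2$, a contradiction.
\end{proof}

In $V^{\mathbb Q}$, choose a cofinal $D\subseteq\delta$ of order type $\omega_1$, and apply Fact \ref{fact:seal} to the tree $\bigcup_{\alpha\in D}T_\alpha$. Let $\mathbb R$ be $\mathbb Q$ followed by the resulting c.c.c.\ forcing. Then $\mathbb R$ preserves stationary subsets of $\omega_1$. By Claim \ref{claim:branches}, it forces the following statement.
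\begin{itemize}
\item[$(\dagger)$] $(\delta^+)^V$ has cofinality $\omega$. There are a cofinal $D\subseteq\delta$ of order type $\omega_1$ and a function $F:\bigcup_{\alpha\in D}T_\alpha\to\omega$ with this property: for each $u\in\dom(F)$, the set $\{v\in\dom(F):u\subseteq v,\ F(v)=F(u)\}$ either equals $\{u\}$ or consists of initial segments of a single member of $B$.
\end{itemize}

Let $\theta$ be a sufficiently large regular cardinal. By Fact \ref{fact:generic}, there are $X\prec H_\theta$ of size $\aleph_1$ and an $X$-generic filter $g$ on $\mathbb R$ such that $\omega_1\subseteq X$ and $\mathbb R,T,B,({}^\delta2)^W\in X$. Let $\pi:X\to M$ be the transitive collapse, and let $\bar g=\pi[g\cap X]$. Then $\bar g$ is generic over $M$, and $M[\bar g]$ satisfies $(\dagger)$ for the collapsed parameters.

Let $\nu=X\cap\delta$, an ordinal with $\omega_1<\nu<\delta$, and let $\rho=\pi(\delta^+)=\ot(X\cap\delta^+)$. Then $\pi(\delta)=\nu$ and $\rho=(\nu^+)^M$. By $(\dagger)$, $\cf(\rho)=\omega$. It remains to show that $\rho=(\nu^+)^W$.

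Each level $T_\alpha$ with $\alpha<\nu$ is contained in $X$, and $\pi$ fixes its members. So $\pi(T)=\bigcup_{\alpha<\nu}T_\alpha$.

\begin{claim}\label{claim:capture}
$({}^\nu2)^W\subseteq M$.
\end{claim}

\begin{proof}
Let $D\subseteq\nu$ and $F$ witness $(\dagger)$ in $M[\bar g]$, and let $w\in({}^\nu2)^W$. For every $\alpha\in D$ we have $w\restr\alpha\in\dom(F)$. Since $D$ has order type $\omega_1$, the value $F(w\restr\alpha)$ is constant on a cofinal set $D'\subseteq D$. Apply $(\dagger)$ to $u=w\restr\min(D')$. We get $b\in\pi(B)$ which extends $w\restr\alpha$ for all $\alpha\in D'$. Hence $w=b\in M$.
\end{proof}

The ordinal $\nu$ is closed under G\"odel pairing, which we use to code relations on $\nu$ and on $\delta$ by $2$-valued functions. By Claim \ref{claim:capture}, every well-order of $\nu$ in $W$ belongs to $M$, and so has order type less than $\rho$. Thus $(\nu^+)^W\leq\rho$.

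For the reverse inequality, let $\gamma\in X$ with $\delta\leq\gamma<\delta^+$. Since $(\delta^+)^W=\delta^+$, some $w\in({}^\delta2)^W$ codes a well-order of $\delta$ of type $\gamma$. By elementarity we may take $w\in X$. Then $\pi(w)=w\restr\nu$ belongs to $W$ and codes a well-order of $\nu$ of type $\pi(\gamma)$. So $\pi(\gamma)<(\nu^+)^W$, and therefore $\rho\leq(\nu^+)^W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:conclusion}
Suppose first that (b) holds. Then $(\delta^+)^W=\delta^+$, so Theorem \ref{thm:change} gives a successor cardinal of $W$ of cofinality $\omega$. We may therefore assume (a).

Let $\mu$ be an uncountable regular cardinal of $W$ with $\cf(\mu)=\omega$. By the chain condition, $\mu<\kappa$. Let $\lambda=\lambda(\kappa)$, computed in $V$, and let
\[
S_0=(S^\lambda_\omega)^W\setminus\kappa,\qquad S_1=(S^\lambda_\mu)^W\setminus\kappa.
\]
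These sets are stationary in $W$, hence in $V$, and both are contained in $S^\lambda_\omega$. By Remark \ref{rmk:equiv}(1), for $k=0,1$ there is a class $A_k$ of $\equiv_\kappa$ such that $A_k\cap S_k$ is stationary.

Let $E$ be as in Lemma \ref{lem:recover}. Then $S_0\subseteq E^*$ and $S_1\cap E^*=\emptyset$. So no member of $S_0$ is equivalent to a member of $S_1$, and $A_0$ and $A_1$ are disjoint. It follows that $A_0$ splits $S^\lambda_\omega$. By Remark \ref{rmk:full}, $A_0$ is full.

Let $\beta$ be the least ordinal whose $\equiv_\kappa$-class is full, and let $A$ be this class.\footnote{We select $A$ by fullness because stationarity in $\lambda$ need not be expressible over $H_\lambda$.} By Remark \ref{rmk:equiv}(2), $A$ is definable over $(H_\lambda,\in)$ from $\kappa$, by a formula which mentions neither $W$ nor $\mathbb P$. Lemma \ref{lem:full} now gives the required well-order. Each subset of $\omega_1$ is definable from $\kappa$ and its position in this well-order, and so belongs to $\HOD$. \qed

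\section{The case of $\PFA^{++}$}\label{sec:pfa}

Recall that $\PFA^{++}$ is the following statement. Suppose we are given a proper partial order, at most $\aleph_1$ dense subsets of it, and at most $\aleph_1$ names for stationary subsets of $\omega_1$. Then there is a filter which meets the dense sets and interprets each of the names as a stationary set.

Fact \ref{fact:fms} is not available under this axiom. We replace it by the comparison of ladders from Moore's coding \cite{Moore}. In \cite{Moore} the ladders are on countable ordinals and are transferred by collapsing maps. Here we use ladders on large ordinals, where the ground model still provides stationarily many of them.

\begin{theorem}\label{thm:pfa}
Suppose $V=W[G]$ satisfies $\PFA^{++}$, where $W$ is an inner model of $\ZFC$ and $G$ is generic over $W$ for some $\mathbb P\in W$. Then $\pow{\omega_1}$ has a well-order definable in $V$ from a parameter in $W$.
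\end{theorem}

\begin{proof}
Let $\lambda_0<\lambda_1$ be regular cardinals greater than both $|\mathbb P|^W$ and $\omega_1$. In $W$, let $S=S^{\lambda_1}_\omega$, partition $S\cap\lambda_0$ into stationary subsets $S_n$ of $\lambda_0$ for $n<\omega$, and choose for each $\beta\in S$ a cofinal $C_\beta\subseteq\beta$ of order type $\omega$. The sets $S$ and $S_n$ remain stationary in $V$. Our parameter is
\[
p=(\lambda_0,\lambda_1,(S_n)_{n<\omega},(C_\beta)_{\beta\in S}).
\]

For $\beta_0,\beta_1\in S$, $\gamma_0<\beta_0$ and $\gamma_1<\beta_1$, put
\[
\varepsilon(\gamma_0,\gamma_1;\beta_0,\beta_1)=
\begin{cases}
1&\text{if }|C_{\beta_0}\cap\gamma_0|<|C_{\beta_1}\cap\gamma_1|,\\
0&\text{otherwise.}
\end{cases}
\]
Say that $(\alpha_0,\alpha_1)$ \emph{codes} $r\in{}^\omega2$ if there are normal cofinal functions $f_k:\omega_1\to\alpha_k$, for $k=0,1$, such that for every $n$:
\begin{itemize}
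\item the set $Y_n$ of limit ordinals $\xi<\omega_1$ with $f_0(\xi)\in S_n$ and $f_1(\xi)\in S$ is stationary;
\item if $\xi\in Y_n$, then $\varepsilon(f_0(\zeta),f_1(\zeta);f_0(\xi),f_1(\xi))=r(n)$ for all sufficiently large $\zeta<\xi$.
\end{itemize}

\begin{claim}
A pair of ordinals codes at most one real.
\end{claim}

\begin{proof}
Let $(f_0,f_1)$ and $(f'_0,f'_1)$ witness that one pair codes $r$ and $r'$. There is a club $D$ on which $f_0=f_0'$ and $f_1=f_1'$. Given $n$, choose a limit point $\xi$ of $D$ in the set $Y_n$ defined from $(f_0,f_1)$. Then $\xi$ also lies in the corresponding set for $(f_0',f_1')$. Evaluating $\varepsilon$ at a large enough $\zeta\in D\cap\xi$ gives $r(n)=r'(n)$.
\end{proof}

\begin{claim}
Every $r\in{}^\omega2$ is coded by some pair.
\end{claim}

\begin{proof}
Let $\theta$ be a sufficiently large regular cardinal. For a countable $M\prec H_\theta$ with $p\in M$, write $\beta_k=\sup(M\cap\lambda_k)$. Let $\mathcal S_n$ be the set of those $M$ with $\beta_0\in S_n$ and $\beta_1\in S$. Each $\mathcal S_n$ is stationary by Fact \ref{fact:mutual}.

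For $M\in\mathcal S_n$, let $\Sigma(M)$ be the set of $x\in[\lambda_1]^{\aleph_0}$ such that $\sup(x\cap\lambda_0)<\beta_0$, $\sup(x)<\beta_1$, and
\[
\varepsilon(\sup(x\cap\lambda_0),\sup(x);\beta_0,\beta_1)=r(n).
\]
For all other $M$, let $\Sigma(M)=[\lambda_1]^{\aleph_0}$. We verify the hypotheses of Fact \ref{fact:moore}, which are trivial unless $M$ belongs to some $\mathcal S_n$.

To see that $\Sigma(M)$ is open, let $x\in\Sigma(M)$. For each $k$ the set $C_{\beta_k}\cap\sup(x\cap\lambda_k)$ is finite. If it is nonempty, choose an element of $x\cap\lambda_k$ above its maximum. Any infinite $y\subseteq x$ containing the chosen elements determines the same two finite sets, and so belongs to $\Sigma(M)$.

To see that $\Sigma(M)$ is $M$-stationary, let $F:[\lambda_1]^{<\omega}\to\lambda_1$ be in $M$. For $\eta<\lambda_1$, let $x_\eta$ be the closure of $\omega\cup\{\eta\}$ under $F$. If $\eta\in M$, then $x_\eta\in M$, and so $\sup(x_\eta\cap\lambda_k)<\beta_k$ for $k=0,1$. We show that both values of $\varepsilon$ occur among these sets.
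\begin{itemize}
\item As $\lambda_0<\lambda_1$ are regular, there is $\gamma<\lambda_0$ such that $\sup(x_\eta\cap\lambda_0)=\gamma$ for unboundedly many $\eta<\lambda_1$. Take such a $\gamma$ in $M$. Then take such an $\eta$ in $M$, large enough that $|C_{\beta_1}\cap\eta|>|C_{\beta_0}\cap\gamma|$. The value at $x_\eta$ is $1$.
\item Take $\gamma\in M$ closed under $F$ with $\lambda_0\leq\gamma<\lambda_1$. Then take $\eta\in M\cap\lambda_0$ large enough that $|C_{\beta_0}\cap\eta|\geq|C_{\beta_1}\cap\gamma|$. Since $x_\eta\subseteq\gamma$, the value at $x_\eta$ is $0$.
\end{itemize}

Let $\mathbb P_\Sigma$ be the proper partial order of Fact \ref{fact:moore}. Its generic chain $(\dot M_\xi)_{\xi<\omega_1}$ is continuous and exhausts $H_\theta^V$. Since proper forcing preserves the stationarity of $\mathcal S_n$, the set $\{\xi:\dot M_\xi\in\mathcal S_n\}$ is forced to be stationary for each $n$. By $\PFA^{++}$, there is in $V$ a continuous $\in$-chain $(M_\xi)_{\xi<\omega_1}$ of models containing $p$ such that:
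\begin{itemize}
\item for every $n$, the set $\{\xi:M_\xi\in\mathcal S_n\}$ is stationary;
\item for every limit $\xi$, we have $M_\zeta\cap\lambda_1\in\Sigma(M_\xi)$ for all sufficiently large $\zeta<\xi$.
\end{itemize}
The functions $f_k(\xi)=\sup(M_\xi\cap\lambda_k)$ are normal, and they witness that the pair of their suprema codes $r$.
\end{proof}

Order the reals according to the lexicographically least pairs coding them. This well-order is definable from $p$. It induces a well-order of $\pow{\omega_1}$ as in the proof of Lemma \ref{lem:full}.
\end{proof}

\begin{corollary}
Suppose $V=W[G]$ is a set-generic extension satisfying $\PFA^{++}$.
\begin{enumerate}
\item If $W\subseteq\HOD$, then $\pow{\omega_1}\subseteq\HOD$.
\item If $G$ is generic for a weakly homogeneous partial order, then $\pow{\omega_1}\subseteq W$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:pfa}, every subset of $\omega_1$ is definable in $V$ from an ordinal and a member of $W$. This gives (1). For (2), recall that in a weakly homogeneous extension every set of ordinals definable from ground model parameters belongs to the ground model.
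\end{proof}

The following questions are left open by our results.

\begin{question}
Does $\MM$, or $\MM^{++}$, imply that for some regular $\lambda\geq\omega_2$ an ordinal definable set splits $S^\lambda_\omega$?
\end{question}

\begin{question}
Can $H_{\beth_3^+}$ be replaced with $H_{\omega_3}$ in Corollary \ref{cor:main}(2)?
\end{question}

\section{Appendix}\label{appendix}

Here we state, without proofs, the known results used above. For general background see \cite{Jech}.

\subsection{Forcing axioms and stationary sets}

\begin{fact}[\cite{FMS}; see also \cite{FengJech}]\label{fact:fms}
Assume $\MM$. Then $2^{\aleph_0}=\aleph_2$. Moreover, let $\lambda\geq\omega_2$ be regular, let $A_0,A_1\subseteq S^\lambda_\omega$ be stationary, and let $T\subseteq\omega_1$. Then there are a normal $f:\omega_1\to\lambda$ and a club $C\subseteq\omega_1$ such that $f[C\cap T]\subseteq A_1$ and $f[C\setminus T]\subseteq A_0$.
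\end{fact}

\begin{fact}[\cite{WoodinBook}; see also \cite{VW}]\label{fact:generic}
Assume $\MM$. Let $\mathbb R$ preserve stationary subsets of $\omega_1$, let $\theta$ be a sufficiently large regular cardinal, and let $a\in H_\theta$. Then there are $X\prec H_\theta$ of size $\aleph_1$ with $\omega_1\cup\{\mathbb R,a\}\subseteq X$ and a filter $g$ on $\mathbb R$ which is $X$-generic, that is, $g\cap D\cap X\neq\emptyset$ for every dense $D\in X$.
\end{fact}

\begin{fact}[Solovay; see \cite{Jech}]\label{fact:ad}
Assume $\MA_{\omega_1}$. Let $(a_\xi)_{\xi<\omega_1}$ be pairwise almost disjoint infinite subsets of $\omega$, and let $B\subseteq\omega_1$. Then there is $r\subseteq\omega$ such that $B=\{\xi:r\cap a_\xi\text{ is finite}\}$.
\end{fact}

\begin{fact}[\cite{FM}]\label{fact:mutual}
Let $\lambda_0<\lambda_1<\theta$ be uncountable regular cardinals, and let $A_k\subseteq S^{\lambda_k}_\omega$ be stationary for $k=0,1$. Then there are stationarily many countable $M\prec H_\theta$ such that $\sup(M\cap\lambda_k)\in A_k$ for $k=0,1$.
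\end{fact}

\subsection{Partial orders}

\begin{fact}[Baumgartner's $\Delta$-system argument; see \cite{BaumIter}]\label{fact:knaster}
Let $\delta$ be inaccessible, and let $(\mathbb P_\alpha)_{\alpha\leq\delta}$ be an iteration with $|\mathbb P_\alpha|<\delta$ for all $\alpha<\delta$. If direct limits are taken at $\delta$ and at stationarily many $\alpha<\delta$, then $\mathbb P_\delta$ is $\delta$-Knaster.
\end{fact}

\begin{fact}[Baumgartner \cite{BaumPFA}]\label{fact:seal}
Let $U$ be a tree of height $\omega_1$ and size $\aleph_1$ with at most $\aleph_1$ cofinal branches. There is a c.c.c.\ forcing adding a function $F:U\to\omega$ such that, for every $u\in U$, the set $\{v\geq u:F(v)=F(u)\}$ either equals $\{u\}$ or is contained in a cofinal branch from the ground model.\footnote{One chooses pairwise disjoint final segments of the cofinal branches and removes all but the least node of each. The remaining tree is specialized, and the specializing function is extended so as to be constant on each final segment.}
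\end{fact}

Of the definition of subcompleteness we need only the consequence stated in (3) below.

\begin{fact}[Jensen \cite{Jensen}]\label{fact:jensen}
\leavevmode
\begin{enumerate}
\item Countably closed forcing is subcomplete. If $\CH$ and $2^{\aleph_1}=\aleph_2$ hold, then Namba forcing is subcomplete.
\item Subcomplete forcing preserves stationary subsets of $\omega_1$. A two-step iteration of subcomplete forcings is subcomplete.
\item Let $\mathbb Q$ be subcomplete, let $s$ be a set, and let $\theta$ be sufficiently large. Then there are a transitive model $N\supseteq H_\theta$ of $\ZFC^-$, a countable transitive $\bar N$, and an elementary $\sigma:\bar N\to N$ with $\sigma(\bar{\mathbb Q},\bar s)=(\mathbb Q,s)$, such that the following holds. For every $\bar{\mathbb Q}$-generic filter $\bar G$ over $\bar N$, some condition of $\mathbb Q$ forces that there is an elementary $\sigma':\bar N\to N$ with $\sigma'(\bar{\mathbb Q},\bar s)=(\mathbb Q,s)$ which maps $\bar G$ into the generic filter.
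\end{enumerate}
\end{fact}

Let $Y$ be an uncountable set. A set $\Sigma\subseteq[Y]^{\aleph_0}$ is \emph{open} if every $x\in\Sigma$ has a finite subset $a$ such that all infinite $y$ with $a\subseteq y\subseteq x$ belong to $\Sigma$. Given a countable $M\prec H_\theta$ with $Y\in M$, the set $\Sigma$ is \emph{$M$-stationary} if for every $F:[Y]^{<\omega}\to Y$ in $M$, some $x\in\Sigma\cap M$ is closed under $F$.

\begin{fact}[Moore \cite{Moore}]\label{fact:moore}
Let $\theta$ be a sufficiently large regular cardinal. Let $\Sigma$ be a function defined on a club of countable $M\prec H_\theta$ such that each $\Sigma(M)\subseteq[Y]^{\aleph_0}$ is open and $M$-stationary. Let $\mathbb P_\Sigma$ consist of the countable continuous $\in$-chains $(M_\xi)_{\xi\leq\eta}$ from $\dom(\Sigma)$ such that, for every limit $\xi\leq\eta$, we have $M_\zeta\cap Y\in\Sigma(M_\xi)$ for all sufficiently large $\zeta<\xi$. Ordered by end-extension, $\mathbb P_\Sigma$ is proper. It adds a chain of length $\omega_1$ whose union is $H_\theta^V$.
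\end{fact}

\begin{thebibliography}{99}

\bibitem{Aspero}
D.~Asper\'o, \emph{Guessing and non-guessing of canonical functions}, Ann. Pure Appl. Logic \textbf{146} (2007), 150--179.

\bibitem{AS}
D.~Asper\'o and R.~Schindler, \emph{Martin's Maximum$^{++}$ implies Woodin's axiom $(\ast)$}, Ann. of Math. (2) \textbf{193} (2021), 793--835.

\bibitem{BaumIter}
J.~E. Baumgartner, \emph{Iterated forcing}, Surveys in set theory, London Math. Soc. Lecture Note Ser., vol.~87, Cambridge Univ. Press, 1983, 1--59.

\bibitem{BaumPFA}
J.~E. Baumgartner, \emph{Applications of the proper forcing axiom}, Handbook of set-theoretic topology, North-Holland, 1984, 913--959.

\bibitem{CV}
A.~E. Caicedo and B.~Veli\v{c}kovi\'c, \emph{The bounded proper forcing axiom and well orderings of the reals}, Math. Res. Lett. \textbf{13} (2006), 393--408.

\bibitem{CK}
S.~Cox and J.~Krueger, \emph{Namba forcing, weak approximation, and guessing}, J. Symb. Log. \textbf{83} (2018), 1539--1565.

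\bibitem{FengJech}
Q.~Feng and T.~Jech, \emph{Projective stationary sets and a strong reflection principle}, J. London Math. Soc. (2) \textbf{58} (1998), 271--283.

\bibitem{FM}
M.~Foreman and M.~Magidor, \emph{Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$}, Acta Math. \textbf{186} (2001), 271--300.

\bibitem{FMS}
M.~Foreman, M.~Magidor, and S.~Shelah, \emph{Martin's maximum, saturated ideals, and nonregular ultrafilters. I}, Ann. of Math. (2) \textbf{127} (1988), 1--47.

\bibitem{FuchsMinden}
G.~Fuchs and K.~Minden, \emph{Subcomplete forcing, trees, and generic absoluteness}, J. Symb. Log. \textbf{83} (2018), 1282--1305.

\bibitem{Hamkins}
J.~D. Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. \textbf{180} (2003), 257--277.

\bibitem{Jech}
T.~Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

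\bibitem{Jensen}
R.~B. Jensen, \emph{Subcomplete forcing and $\mathcal L$-forcing}, $E$-recursion, forcing and $C^*$-algebras, Lect. Notes Ser. Inst. Math. Sci. Natl. Univ. Singap., vol.~27, World Scientific, 2014, 83--182.

\bibitem{Larson}
P.~B. Larson, \emph{Martin's Maximum and definability in $H(\aleph_2)$}, Ann. Pure Appl. Logic \textbf{156} (2008), 110--122.

\bibitem{Laver}
R.~Laver, \emph{Certain very large cardinals are not created in small forcing extensions}, Ann. Pure Appl. Logic \textbf{149} (2007), 1--6.

\bibitem{Moore}
J.~T. Moore, \emph{Set mapping reflection}, J. Math. Log. \textbf{5} (2005), 87--97.

\bibitem{Todorcevic}
S.~Todor\v{c}evi\'c, \emph{Generic absoluteness and the continuum}, Math. Res. Lett. \textbf{9} (2002), 465--471.

\bibitem{VW}
M.~Viale and C.~Wei\ss, \emph{On the consistency strength of the proper forcing axiom}, Adv. Math. \textbf{228} (2011), 2672--2687.

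\bibitem{WoodinBook}
W.~H. Woodin, \emph{The axiom of determinacy, forcing axioms, and the nonstationary ideal}, revised ed., De Gruyter, 2010.

\bibitem{WDR}
W.~H. Woodin, J.~Davis, and D.~Rodr\'iguez, \emph{The HOD dichotomy}, Appalachian set theory 2006--2012, London Math. Soc. Lecture Note Ser., vol.~406, Cambridge Univ. Press, 2013.

\end{thebibliography}

\end{document}
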